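\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,left=26mm,right=26mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\dbar}{\bar\partial}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct construction of Chern currents]{A direct construction of Chern currents of singular metrics on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"ark\"ang, Raufi, Ruppenthal and Sera showed that a Griffiths positive or negative singular hermitian metric has Chern currents in all degrees up to the codimension of its degeneracy set. We give a short proof that works with the curvature matrix on the base manifold and uses neither Segre forms nor the projectivized bundle. It also gives convergence along monotone regularizations when the metric is not continuous, and it identifies the cohomology classes when the manifold is not compact.
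\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $E\to X$ be a holomorphic vector bundle over a complex manifold of dimension $n$. A singular hermitian metric $h$ on $E$, in the sense of Berndtsson and P\u aun \cite{BP}, is a measurable family of hermitian forms on the fibers, which may degenerate or take the value $\infty$. The sign of its curvature is defined without differentiating it.

\begin{df}
The metric $h$ is \emph{Griffiths negative} if $\|s\|_h^2$ is plurisubharmonic for all local holomorphic sections $s$, and \emph{Griffiths positive} if its dual $h^*$ is Griffiths negative.
\end{df}

Raufi \cite{R} found that the curvature of such a metric need not have measure coefficients. Nevertheless, L\"ark\"ang, Raufi, Ruppenthal and Sera \cite{LRRS} proved that the Chern forms of degree $k$ make sense as currents of order $0$ if $h$ degenerates only in codimension $k$. The purpose of this note is to give a simpler proof of their results. The currents are limits along the following sequences.

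\begin{df}\label{df:reg}
Let $h$ be Griffiths negative (positive), and let $V\subset X$ be a subvariety. A \emph{local regularization} of $h$ is a sequence $\{h_\nu\}$ of smooth Griffiths negative (positive) metrics on $E$ over an open set $U$, which is of one of two kinds. It is \emph{uniform} if $h_\nu\to h$ locally uniformly on $U\setminus V$. It is \emph{monotone} if $h_\nu$ decreases (increases) pointwise to $h$ on $U\setminus V$.
\end{df}

Given bundles $E_1,\dots,E_m$, a \emph{Chern polynomial of degree $k$} is a real polynomial $P$ in the symbols $c_j(E_i)$ that is homogeneous of degree $k$ when $c_j$ has degree $j$. For smooth metrics $h^i$ on $E_i$, inserting the Chern forms gives a closed real $(k,k)$-form $P(h^1,\dots,h^m)$.

\begin{thm}\label{thm:main}
For $i=1,\dots,m$, let $h^i$ be a singular, Griffiths positive or negative, hermitian metric on a holomorphic vector bundle $E_i\to X$, and let $P$ be a Chern polynomial of degree $k$. Assume that each $h^i$ is locally comparable to a smooth metric outside a subvariety $V$ with $\codim V\geq k$.

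Then there is a unique closed $(k,k)$-current $P(h^1,\dots,h^m)$ on $X$, of order $0$ and with locally finite mass, such that
\[
P(h^1_\nu,\dots,h^m_\nu)\to P(h^1,\dots,h^m)
\]
in the sense of currents whenever $\{h^i_\nu\}$ are local regularizations that are all uniform or all monotone.
\end{thm}

If the $h^i$ are continuous and non-degenerate outside $V$, then uniform regularizations exist and already determine the current. In this case, with $P=c_{k_1}(E_1)\cdots c_{k_m}(E_m)$, the theorem is \cite[Theorem 1.5]{LRRS}.

\begin{remark}
The curvature condition on $h_\nu$ in Definition~\ref{df:reg} is implicit in the term ``regularizing sequence'' in \cite{LRRS}, and is used in the proof there. It cannot be dropped. Take the metric $h=1$ on the trivial line bundle over $\C$, $V=\{0\}$, and a test function $\rho$ with $\int\rho\neq0$. The metrics $\exp(\nu^3\rho(\nu z))$ tend to $h$ locally uniformly outside $V$, but their Chern forms diverge.
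\end{remark}

For discontinuous metrics, \cite[Theorem 1.11]{LRRS} defines $c_k(E,h)$ by writing $c_k$ as a polynomial in the Segre forms $s_j$, where $\sum s_j=(\sum c_j)^{-1}$, and taking an iterated limit in each monomial. The next statement recovers that theorem, and shows that a single limit gives the same current.

\begin{cor}\label{cor:iterated}
Let $h$ be Griffiths negative (positive), and assume that $\log\det h$ (respectively $\log\det h^*$) is locally bounded outside a subvariety $V$ with $\codim V\geq k=k_1+\dots+k_m$. Then Theorem~\ref{thm:main} applies to $h$, and for every monotone local regularization the limit
\[
\lim_{\nu_m\to\infty}\cdots\lim_{\nu_1\to\infty}s_{k_1}(E,h_{\nu_1})\w\dots\w s_{k_m}(E,h_{\nu_m})
\]
exists and equals the current $P(h)$ with $P=s_{k_1}\cdots s_{k_m}$.
\end{cor}

Finally, the currents represent the expected classes. For compact $X$ and $P=c_k$ this is \cite[Theorem 1.13]{LRRS}.

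\begin{thm}\label{thm:cohomology}
In the situation of Theorem~\ref{thm:main}, let $h_0^i$ be any smooth metrics on $E_i$. Then the current $P(h^1,\dots,h^m)-P(h_0^1,\dots,h_0^m)$ is $d$-exact on $X$.
\end{thm}

The proof in \cite{LRRS} expresses Segre forms as push-forwards from the projectivized bundle and multiplies them one at a time. Each step uses weak compactness and the support theorem for closed currents. The cohomology statement requires Demailly's global regularization theorem and a second version of the construction. The later constructions in \cite{LRSW,S,X,AL}, which treat other classes of singularities, also use the projectivized bundle. For related results on curvature currents and Chern forms, see Inayama \cite{I}.

Our proof rests instead on two pointwise bounds for a smooth Griffiths negative metric $h$. Where $h$ and $h^{-1}$ are bounded, the forms $\partial h$, $\dbar h$ and $\partial\dbar h$ are bounded with respect to the K\"ahler form $i\partial\dbar(|z|^2+\tr h)$. This gives convergence outside $V$. Everywhere, $P(h)$ is bounded by a constant times $(i\partial\dbar\log\det h)^k$. This controls the mass near $V$, and Stokes' theorem and the Stone--Weierstrass theorem then carry the convergence across $V$. The only pluripotential theory we need concerns a single sequence of bounded functions (Theorem~\ref{thm:BT}).

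\begin{remark}
Several ingredients come from earlier work. The control of the curvature by its trace, and of $\partial h$ by $i\partial\dbar\|s\|_h^2$, is used in \cite[Section 4]{R}, and the convergence of the connection and curvature matrices in Lemma~\ref{lma:outside} is also due to Raufi \cite{R}. Lemma~\ref{lma:domination} is a pointwise counterpart of the bound of Chern numbers of nef bundles by powers of $c_1$ in \cite{DPS}. The product cut-off functions in Lemma~\ref{lma:bump} are those of \cite[Lemma 4.3]{LRRS}, which follows Demailly \cite[Chapter III.4]{D}. The metrics $h+\delta h_0$ and the twist by $e^{C|z|^2}$ in Section~\ref{sec:cohomology} appear, for analytic singularities, in Andersson and L\"ark\"ang \cite{AL}.
\end{remark}

Section~\ref{sec:prel} fixes notation and provides the test functions. Theorem~\ref{thm:main} and Corollary~\ref{cor:iterated} are proved in Section~\ref{sec:currents}, and Theorem~\ref{thm:cohomology} in Section~\ref{sec:cohomology}.

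\section{Preliminaries}\label{sec:prel}

\noindent We assume that $1\leq k\leq n$, the other cases being trivial. Passing to a dual bundle replaces $c_j$ by $(-1)^jc_j$ and preserves both kinds of regularization. We may therefore assume that all the $h^i$ are Griffiths negative. Put $E=\bigoplus E_i$ and $h=\bigoplus h^i$, and write $P(h)$ for $P(h^1,\dots,h^m)$. All metrics and frames on $E$ will respect this splitting.

In a holomorphic frame, $h$ is a matrix with $\|s\|_h^2=s^*hs$, and $\tr h$ is plurisubharmonic. The convolutions of $h$ with a radial approximate identity are smooth Griffiths negative metrics, and they decrease to $h$ at every point, see \cite[Proposition 3.1]{BP}. They converge locally uniformly on any open set where $h$ is continuous.

If $h$ is smooth, its connection and curvature matrices are
\[
\theta=h^{-1}\partial h,\qquad \Theta=\dbar\theta.
\]
The form $P(h)$ is a homogeneous polynomial of degree $k$ in the entries of the curvature matrix, and the polynomial is the same in every frame. For smooth $h$, Griffiths negativity means that the $(1,1)$-form $\langle i\Theta s,s\rangle_h$ is $\leq0$ for all vectors $s$. Equivalently, $\log\|s\|_h^2$ is plurisubharmonic for all holomorphic sections $s$, see \cite[Section 2]{R}. We will twice use \emph{polarization}: the entries of a matrix $H$ are fixed linear combinations of the values $\xi^*H\xi$ at finitely many fixed unit vectors $\xi$.

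\begin{thm}[Chern--Levine--Nirenberg, Bedford--Taylor]\label{thm:BT}
Let $w_\nu$ be smooth plurisubharmonic functions on an open set $U\subset\C^n$, and let $K\subset U$ be compact.

\noindent (a) If the $w_\nu$ are locally uniformly bounded, then $\sup_\nu\int_K(i\partial\dbar w_\nu)^n<\infty$.

\noindent (b) If $w_\nu$ decreases to a locally bounded function $w$, then $\int_K(w_\nu-w)(i\partial\dbar w_\nu)^n\to0$.
\end{thm}

See \cite{BT} or \cite[Chapter III, (3.3) and Theorem 3.7]{D}. Part (b) holds because, by the latter theorem, $w_\nu(i\partial\dbar w_\nu)^n$ and $w(i\partial\dbar w_\nu)^n$ have the same weak limit.

The codimension of $V$ enters only through the next lemma.

\begin{lma}\label{lma:bump}
Let $V$ be a subvariety of codimension at least $k$ in a neighborhood of $x\in\C^n$, and let $p=n-k$. There are an arbitrarily small neighborhood $W$ of $x$ and a basis of the constant $(p,p)$-forms, consisting of strongly positive forms, such that for each $\sigma$ in the basis the algebra
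\[
\F_\sigma=\{f\in C_c^\infty(W,\mathbb R)\ ;\ df\w\sigma=0\text{ in a neighborhood of }V\}
\]
has the following properties.

\noindent (i) For each compact set $K\subset W$ there is $f\in\F_\sigma$ with $f\geq0$ on $W$ and $f\geq1$ on $K$.

\noindent (ii) Each function in $C_c(W,\mathbb R)$ is a uniform limit of functions in $\F_\sigma$ that are supported in a common compact subset of $W$.
\end{lma}

\begin{proof}
For a linear surjection $\ell:\C^n\to\C^p$, let $\sigma_\ell$ be the pullback of the volume form. These forms are strongly positive and span the constant $(p,p)$-forms \cite[Chapter III, Lemma 1.4]{D}. Since $\dim V\leq p$, the local parametrization theorem \cite[Chapter II.4]{D} shows that for a dense set of $\ell$, the restriction $\ell|_V$ has finite fibers near $x$. Being a basis is an open condition, so we can choose a basis of forms $\sigma_\ell$ with such $\ell$. Take $W$ so small that all these maps have finite fibers on $V\cap W$.

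Fix $\sigma=\sigma_\ell$ in the basis and $y\in W$. Choose affine coordinates $(z',z'')\in\C^p\times\C^k$ centered at $y$ with $z'=\ell-\ell(y)$. Let $\chi_2(z'')\geq0$ be a cut-off function with small support that equals $1$ near $0$. Then the compact set $\{0\}\times\supp d\chi_2$ misses $V$. So does $\supp\chi_1\times\supp d\chi_2$, if $\chi_1(z')\geq0$ is a cut-off function with $\chi_1(0)=1$ and small enough support. For $f=\chi_1\chi_2$ we have $df\w\sigma=\chi_1\,d\chi_2\w\sigma$. Thus $\F_\sigma$ contains non-negative functions with $f(y)=1$ and arbitrarily small support.

Finite sums of such functions give (i). Moreover, for an open set $W'\Subset W$, the functions in $\F_\sigma$ supported in $W'$ form an algebra that separates the points of $W'$ and has no common zero there. By the Stone--Weierstrass theorem it is dense in $C_0(W',\mathbb R)$, which gives (ii).
\end{proof}

\section{Chern currents}\label{sec:currents}

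\noindent We begin outside $V$, where the particular form of $P$ plays no role. A \emph{differential polynomial} in $h$, on an open set $U\subset\C^n$, is a finite sum of wedge products of fixed smooth forms and entries of
\[
h,\quad h^{-1},\quad \partial h,\quad \dbar h,\quad \partial\dbar h.
\]
Differential polynomials in two metrics are defined in the same way. Since $d(h^{-1})=-h^{-1}(dh)h^{-1}$, both classes are preserved by $\partial$ and $\dbar$.

\begin{lma}\label{lma:outside}
Let $h$ be a singular Griffiths negative metric on the trivial bundle over $U\subset\C^n$, locally comparable to the identity, and let $A$ be a differential polynomial. For every uniform or monotone regularization $\{h_\nu\}$ on $U$, with $V=\emptyset$, the forms $A(h_\nu)$ converge in the sense of currents. The limit depends only on $A$ and $h$.
\end{lma}

\begin{proof}
Fix a test form $\phi$ with support $K$. Let $g,g'$ be smooth Griffiths negative metrics whose eigenvalues on $K$ lie in $[M^{-1},M]$, and put
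\[
\Omega=i\partial\dbar\big(|z|^2+\tr g+\tr g'\big).
\]
We claim that
\begin{equation}\label{eq:estimate}
\Big|\int\big(A(g)-A(g')\big)\w\phi\Big|\leq C\int_K\|g-g'\|\,\Omega^n,
\end{equation}
where $\|\cdot\|$ is the operator norm and $C$ depends only on $A$, $\phi$ and $M$.

Let $\xi$ be a constant unit vector and $u=\xi^*g\xi$. The function $\log u$ is plurisubharmonic. So is $\tr g-u$, as one sees by completing $\xi$ to an orthonormal basis. Hence
\[
0\leq u^{-1}\,i\partial u\w\dbar u\leq i\partial\dbar u\leq\Omega.
\]
By polarization, the entries of $\partial g$, $\dbar g$ and $\partial\dbar g$ have $\Omega$-norm at most $C$ on $K$, and likewise for $g'$. The same is true of any fixed smooth form, since $\Omega\geq i\partial\dbar|z|^2$. Consequently every differential polynomial $B$ in $g,g'$ of top degree satisfies
\begin{equation}\label{eq:pointwise}
|B|\leq C\,\Omega^n\quad\text{on }K.
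\end{equation}
Now replace $g$ by $g'$ in $A(g)$ one factor at a time, using $g^{-1}-g'^{-1}=g^{-1}(g'-g)g'^{-1}$ for the inverses. This writes $A(g)-A(g')$ as a sum of terms $D(g-g')_{ab}\w B$, where $D\in\{1,\partial,\dbar,\partial\dbar\}$ and $B$ is a differential polynomial in $g,g'$. By Stokes' theorem,
\[
\int D(g-g')_{ab}\w B\w\phi=\pm\int(g-g')_{ab}\,D(B\w\phi).
\]
Applying \eqref{eq:pointwise} to $D(B\w\phi)$ proves \eqref{eq:estimate}.

Let $\{h_\nu\}$ and $\{h'_\nu\}$ be two regularizations. Their eigenvalues are bounded above and away from $0$ on compact sets, uniformly in $\nu$. So \eqref{eq:estimate} applies to $h_\nu,h_\nu'$ with $C$ independent of $\nu$, and with $\Omega=i\partial\dbar w_\nu$, where $w_\nu=|z|^2+\tr h_\nu+\tr h'_\nu$. If one of the regularizations is uniform, then $h$ is continuous, so both are uniform by Dini's theorem. The right-hand side of \eqref{eq:estimate} then tends to $0$ by Theorem~\ref{thm:BT}(a). Otherwise both are monotone. Then $w_\nu$ decreases to $w=|z|^2+2\tr h$, and
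\[
\|h_\nu-h'_\nu\|\leq\tr(h_\nu-h)+\tr(h'_\nu-h)=w_\nu-w,
\]
so the right-hand side tends to $0$ by Theorem~\ref{thm:BT}(b).

Thus $\int(A(h_\nu)-A(h'_\nu))\w\phi\to0$. Applied to any two subsequences of one regularization, this shows that $\int A(h_\nu)\w\phi$ is a Cauchy sequence. Applied to two regularizations, it shows that the limits agree.
\end{proof}

Near $V$ there is no bound on $h^{-1}$, and we use instead that $P(h)$ is independent of the frame. For smooth $h$, let
\[
\gamma(h)=-i\tr\Theta=i\partial\dbar\log\det h=-2\pi\sum_i c_1(E_i,h^i).
\]
Note that $\gamma^k$ is itself a Chern polynomial of degree $k$.

\begin{lma}\label{lma:domination}
There is a constant $C$, depending only on $P$ and the ranks, such that the forms $C\gamma(h)^k\pm P(h)$ are strongly positive for every smooth Griffiths negative metric $h$.
\end{lma}

\begin{proof}
Compute at a point in an $h$-orthonormal frame, and write $\gamma=\gamma(h)$. For each unit vector $\xi$, the $(1,1)$-form $\alpha_\xi=-i\,\xi^*\Theta\xi$ is non-negative. The sum of these forms over an orthonormal basis is $\gamma$, so $0\leq\alpha_\xi\leq\gamma$. By polarization, $P(h)$ is a fixed linear combination of products $\alpha_1\w\dots\w\alpha_k$ of such forms. Since all these forms are real, we may take the coefficients real. Each product is strongly positive, and so is
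\[
\gamma^k-\alpha_1\w\dots\w\alpha_k=\sum_{j=1}^k\alpha_1\w\dots\w\alpha_{j-1}\w(\gamma-\alpha_j)\w\gamma^{k-j}.
\]
We can therefore let $C$ be the sum of the absolute values of the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\{h_\nu\}$ be a regularization near a point $x$. Choose coordinates and a holomorphic frame near $x$, and let $W$ and $\sigma$ be as in Lemma~\ref{lma:bump}.

The entries of $\Theta=\dbar\theta$ are $\dbar$-closed. Replacing the first factor $\Theta_{ab}$ by $\theta_{ab}$ in each monomial of $P$, we obtain a differential polynomial $Q$ of bidegree $(k,k-1)$ with $P(h_\nu)=\dbar Q(h_\nu)$. For $f\in\F_\sigma$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int f\,P(h_\nu)\w\sigma=\int Q(h_\nu)\w\dbar f\w\sigma.
\end{equation}
Here $\dbar f\w\sigma$ is a test form on $W\setminus V$. By Lemma~\ref{lma:outside}, the integrals \eqref{eq:stokes} converge, and their limit does not depend on the regularization.

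This holds for every Chern polynomial of degree $k$, in particular for $\gamma^k$. Given a compact set $K\subset W$, take $f$ as in Lemma~\ref{lma:bump}(i). Lemma~\ref{lma:domination} then yields
\[
\sup_\nu\int_K|P(h_\nu)\w\sigma|\leq C\sup_\nu\int f\,\gamma(h_\nu)^k\w\sigma<\infty.
\]
The measures $P(h_\nu)\w\sigma$ thus have locally uniformly bounded mass, and they converge on $\F_\sigma$. By Lemma~\ref{lma:bump}(ii), they converge weakly to a measure that does not depend on the regularization.

The forms $\sigma$ make up a basis, so $P(h_\nu)$ converges on $W$ to a current of order $0$ with locally finite mass. This current is closed since each $P(h_\nu)$ is. Regularizations exist near every point and the limit is independent of them, so the local limits patch to a unique current on $X$.
\end{proof}

\begin{remark}
By Lemma~\ref{lma:domination}, $P(h)=(C\gamma^k+P)(h)-C\gamma^k(h)$ is a difference of two closed positive currents on all of $X$.
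\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:iterated}]
We may assume that $h$ is Griffiths negative, on a bundle of rank $r$. Its eigenvalues lie between $\det h/(\tr h)^{r-1}$ and $\tr h$, and $\tr h$ is locally bounded above. Hence $h$ is locally comparable to a smooth metric outside $V$.

Let $S_0=1$, and let $S_j$ be the current associated with $h$ and $s_{k_1}\cdots s_{k_j}$. Apply Theorem~\ref{thm:main} to $j$ copies of $(E,h)$, each regularized by an arbitrary subsequence of $\{h_\nu\}$. It follows that
\[
s_{k_1}(E,h_{\nu_1})\w\dots\w s_{k_j}(E,h_{\nu_j})\to S_j\quad\text{as }\min(\nu_1,\dots,\nu_j)\to\infty.
\]
Letting $\nu_1,\dots,\nu_{j-1}\to\infty$ first, we get $S_{j-1}\w s_{k_j}(E,h_\nu)\to S_j$. By induction on $j$, the iterated limit equals $S_m$.
\end{proof}

\section{The cohomology classes}\label{sec:cohomology}

\noindent Let $h_0=\bigoplus h_0^i$, where $h_0^i$ is dualized whenever $h^i$ was. For a smooth metric $g$ on $E$, the Chern--Weil formula \cite[Chapter XII]{KN} reads
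\[
P(g)-P(h_0)=dT(g),\qquad T(g)=k\int_0^1\tilde P(\theta_g-\theta_{h_0},\Theta_t,\dots,\Theta_t)\,dt.
\]
Here $\tilde P$ is the symmetric multilinear form associated with $P$, and $\Theta_t$ is the curvature of the connection $t\theta_g+(1-t)\theta_{h_0}$. The form $T(g)$ is independent of the frame, and locally it is a differential polynomial in $g$. We apply this to approximations of $h+\delta h_0$, which is nowhere degenerate.

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
On a small coordinate ball $U$, choose $\psi=C|z|^2$ such that $e^\psi h_0$ is Griffiths negative. Let $h_\nu$ be smooth Griffiths negative metrics that decrease to $h$ on all of $U$, and put $g_{\delta,\nu}=h_\nu+\delta h_0$ for $\delta>0$. The metrics $e^\psi g_{\delta,\nu}$ are Griffiths negative and decrease, as $\nu\to\infty$, to $e^\psi(h+\delta h_0)$, which is locally comparable to the identity on all of $U$. Since $T(g)$ is also a differential polynomial in $e^\psi g$, Lemma~\ref{lma:outside} shows that $T(g_{\delta,\nu})$ has a limit that does not depend on $\{h_\nu\}$. These limits patch to a current $T_\delta$ on $X$, and on $U$ we have
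\begin{equation}\label{eq:Tdelta}
\lim_{\nu\to\infty}P(g_{\delta,\nu})=P(h_0)+dT_\delta.
\end{equation}

The curvatures of $g$ and $e^\psi g$ differ by $\partial\dbar\psi$ times the identity. Hence there are Chern polynomials $P_l$ of degree $l$ such that
\[
P(g)=\sum_{l=0}^kP_l(e^\psi g)\w(i\partial\dbar\psi)^{k-l}
\]
for all smooth $g$. If $\delta_j\downarrow0$ and $\nu_j\uparrow\infty$, then $e^\psi g_{\delta_j,\nu_j}$ and $e^\psi h_{\nu_j}$ are both monotone regularizations of $e^\psi h$. Theorem~\ref{thm:main}, applied to each $P_l$, shows that $P(g_{\delta_j,\nu_j})$ has the same limit as $P(h_{\nu_j})$, namely $P(h)$. Thus $P(g_{\delta,\nu})\to P(h)$ as $(\delta,\nu)\to(0,\infty)$. Together with \eqref{eq:Tdelta}, this gives
\[
P(h)-P(h_0)=\lim_{\delta\to0}dT_\delta\quad\text{on }X.
\]
So $P(h)-P(h_0)$ vanishes on all closed test forms. By Poincar\'e duality, in the form \cite[Theorem $17'$]{dR} that does not require compactness, such a current is exact.
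\end{proof}

\end{document}
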